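\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmps}[thm]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Instability of static naked singularities]{On the linear instability of static naked
singularities with a scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

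\begin{abstract}
We prove that every static, spherically symmetric, asymptotically flat solution of the Einstein--scalar field
equations, other than Minkowski spacetime and the Schwarzschild black hole, is linearly unstable.
The potential may be any non-negative polynomial or, more generally, any smooth non-negative function obeying an
explicit exponential bound.
These solutions have a naked singularity with a Kasner parameter $\gamma\in[-1,1)$.
They are stable against odd-parity perturbations, some have been found numerically to be radially stable,
and the even-parity problem had been left open.
For $\gamma\neq\frac12$ we construct an exponentially growing even-parity mode for every large multipole number $\ell$,
with growth rate asymptotically proportional to $\ell^{2(1-\gamma)}$.
On the Fisher--Janis--Newman--Winicour spacetimes with $\gamma\ne\frac12$ there is such a mode for every $\ell\geq2$.
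For $\gamma\geq\frac12$ there is a growing spherically symmetric mode.
All these modes are bounded relative to the background metric, up to the singularity, and decay exponentially
at spatial infinity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Where Matters Stand}

In flat spacetime a point source of a massless scalar field produces a Coulomb field of size $Q/r$, which
disappears uneventfully as the scalar charge $Q$ tends to zero.
In general relativity an arbitrarily small scalar charge turns the horizon of a Schwarzschild black hole into a
naked curvature singularity.
The resulting spacetime was found by Fisher \cite{Fisher}, and again by Janis, Newman and Winicour \cite{JNW} and by
Wyman \cite{Wyman}; we call it the FJNW spacetime.
Up to scale it is determined by $\gamma=M/\sqrt{M^2+Q^2}$, where $M$ is the ADM mass.
Giving the field a mass, or another non-negative self-interaction, does not bring the horizon back \cite{Sudarsky,ZS}.

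Cosmic censorship suggests that such equilibria should be unstable.
For the naked singularities of the Schwarzschild, Reissner--Nordstr\"om and Kerr families growing modes are known;
see the review \cite{Dotti}.
The negative mass Schwarzschild spacetime already shows the two main difficulties.
As Gibbons, Hartnoll and Ishibashi \cite{GHI} explained, a boundary condition has to be chosen at the singularity,
and Zerilli's potential has a pole at a regular point of the spacetime.
Gleiser and Dotti \cite{GD,DG} required that the perturbation be no more singular than the background,
and exhibited explicit growing modes with this property.
These modes are algebraically special \cite{CC}.

For scalar fields the evidence has been mixed.
Bronnikov and Khodunov \cite{BK} concluded that the FJNW spacetime is radially unstable; see also \cite{JS}.
Clayton, Demopoulos and L\'egar\'e \cite{CDL} agreed, but for a massive field they found a radially stable branch of
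solutions.
Recently Tugay, Zhdanov and Taistra \cite{TZT1,TZT2} studied power-law potentials numerically and found growing radial
modes only below a critical scalar charge.
Test scalar fields which are regular at the FJNW singularity do not grow \cite{SS}.
Stashko, Savchuk and Zhdanov \cite{SSZ}, extending \cite{CB}, proved stability against odd-parity perturbations for
a general class of non-negative potentials.

\subsection{Uncharted territory}

There are thus naked singularities of positive ADM mass, with matter obeying the dominant energy condition,
which have passed both the radial and the odd-parity test.
Are they stable?
The answer depends on the non-spherical perturbations of even parity, where scalar and gravitational waves are coupled.
The need to study non-spherical perturbations was pointed out in \cite{CDL}, and the even-parity problem is
left open in \cite{SSZ,TZT1}.
Even within the FJNW family, the only non-spherical instability results we know concern two special members of
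non-positive mass: the vacuum case $\gamma=-1$ mentioned above, and $\gamma=0$, which lies in the
Robinson--Trautman class analyzed by Nozawa and Torii \cite{NT}.

One might expect the centrifugal barrier to make high multipoles more stable than the monopole.
We shall see that this expectation fails.

\subsection{The Present Paper}

We show that none of these naked singularities is linearly stable (Theorem~\ref{th:main}).
Each of them resembles, near its center, an FJNW singularity with some parameter $\gamma$.
If $\gamma\ne\frac12$, every sufficiently high multipole carries a growing mode, and the growth rates tend to infinity
(Theorem~\ref{th:high}).
For the FJNW spacetimes themselves we obtain every $\ell\geq2$ (Theorem~\ref{th:FJNW}).
The remaining value $\gamma=\frac12$ is covered by a radial instability, which holds whenever $\gamma\geq\frac12$
(Theorem~\ref{th:radial}).

For the non-spherical modes we follow the two solutions which are bounded at the singularity outward, and compare the
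sign of their determinant at zero growth rate with its sign at large growth rate.
Such parity arguments are familiar from the Evans function theory of solitary waves \cite{PW}.
Here the static solutions are explicit and give a negative sign, while a detour around the pole through the complex
plane gives a positive sign at large growth rate.
For a general potential we first magnify the neighborhood of the singularity, where a limit equation depending
only on $\gamma$ emerges as $\ell\to\infty$.

\smallskip
Section~\ref{sec:ST} describes the spacetimes.

Section~\ref{sec:pert} contains the theorems and their proofs, first for perturbations without, then for perturbations
with spherical symmetry.

Section~\ref{sec:sum} summarizes the results and lists some remaining questions.

Appendix~\ref{app:master} derives the master equations, and Appendix~\ref{app:family} verifies our assumptions on the
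singularity for non-negative potentials.

\section{Static scalar spacetimes with a naked singularity}\label{sec:ST}

Let $U\in C^\infty(\Rset)$. The Einstein--scalar field equations are
\begin{equation}\label{ES}
\mathrm{Ric}(g)=2\,\dd\phi\otimes\dd\phi+2U(\phi)\,g,\qquad \Box_g\phi=U_\phi(\phi).
\end{equation}
We write a static, spherically symmetric solution in terms of a harmonic radial coordinate,
\begin{equation}\label{metric}
g=-N^2\dd t^2+N^2R^4\dd y^2+R^2\dd\Omega^2,\qquad y\in(y_-,y_+),
\end{equation}
where $N>0$, $R>0$ and $\phi$ depend only on $y$.
A prime denotes $\dd/\dd y$, and the tortoise coordinate $x$ is defined by $\dd x=R^2\dd y$.
Throughout we use the abbreviations
\begin{gather*}
a=\frac{N'}{N},\qquad b=\frac{R'}{R},\qquad s=\phi',\qquad z=b+a,\qquad c=b-a,\\
\Delta=N^2R^2,\qquad v=2N^2R^4U(\phi),\qquad v_2=N^2R^4U_{\phi\phi}(\phi).
\end{gather*}
Then \eqref{ES} becomes
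\begin{equation}\label{bg}
a'=-v,\qquad b'=\Delta-v,\qquad s'=N^2R^4U_\phi(\phi),\qquad b'+s^2=b(b+2a).
\end{equation}
In particular $c'=\Delta$ and $\Delta'=2z\Delta$.
The first three equations form a smooth second-order system for $(\log N,\log R,\phi)$, and we take
$(y_-,y_+)$ to be the maximal interval of existence.

By asymptotic flatness we mean the following.

\begin{asmps}\label{ass:inf}
As $y\nearrow y_+$ one has $x\to\infty$, and
\begin{itemize}
\item $N\to1$, $R_x\to1$ and $RN_x\to0$;
\item $\phi_x=O(R^{-3/2-\epsilon})$ for some $\epsilon>0$.
\end{itemize}
\end{asmps}

Thus at infinity $b\sim R\sim x$, $\Delta\sim R^2$, $a=o(R)$, $s=o(R)$, and $\phi$ has a limit $\phi_\infty$.
By \eqref{bg}, $(b/N^2R)'=-s^2/N^2R\le0$, and therefore
\begin{equation}\label{bpos}
b\geq N^2R>0\qquad\text{everywhere}.
\end{equation}

At the other end we assume a singularity of Kasner type.

\begin{asmps}\label{ass:sing}
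One has $y_-=-\infty$, and as $y\to-\infty$,
\begin{itemize}
\item $a\to a_0$ and $b\to b_0$, where $b_0>0$ and $a_0+b_0>0$;
\item $|v|+|s'|+|v_2|=O(e^{\delta y})$ for some $\delta>0$.
\end{itemize}
\end{asmps}

\begin{rmk}
For the potentials in Theorem~\ref{th:main}, Assumptions~\ref{ass:sing} follow from Assumptions~\ref{ass:inf},
except for Minkowski spacetime and the Schwarzschild black hole. This is Proposition~\ref{prop:family}.
\end{rmk}

We choose the unit of length so that $a_0+b_0=1$, and we call $\gamma:=a_0$ the \emph{Kasner parameter}.
By \eqref{bg}, the functions $a,b,c,s$ converge exponentially fast as $y\to-\infty$, with limits
\begin{equation}\label{kasner}
a_0=\gamma\in[-1,1),\qquad b_0=1-\gamma,\qquad c_0=1-2\gamma,\qquad s_0^2=1-\gamma^2 .
\end{equation}
Consequently there are $\Delta_0,R_0>0$ with
\begin{equation}\label{DR}
\Delta\sim\Delta_0e^{2y},\qquad R\sim R_0e^{b_0y}\qquad\text{as }y\to-\infty .
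\end{equation}
The Misner--Sharp mass $m=\frac12R(1-b^2/\Delta)$ behaves like a negative multiple of $R^{-(1+\gamma)/(1-\gamma)}$.
So the sectional curvature $2m/R^3$ diverges, and it does so at a finite value of $x$: the singularity is naked.
The two sets of assumptions also give the global bounds
\begin{equation}\label{global}
a^2+b^2+s^2+|b'|\leq C(1+\Delta),\qquad |s'|+|v_2|\leq C(1+R^4).
\end{equation}

The basic example is the FJNW family, for which $U=0$, $y\in(-\infty,0)$, and
\begin{equation}\label{FJNW}
N=e^{\gamma y},\qquad \phi=s_0y,\qquad z=-\coth y\in(1,\infty),\qquad \Delta=z^2-1 .
\end{equation}
Here $a=\gamma$, $b=z-\gamma$, $c=z-2\gamma$, $s=s_0$, and $\dd/\dd y=\Delta\,\dd/\dd z$.
The member $\gamma=-1$ is the Schwarzschild spacetime of negative mass.

\section{Growing modes of the linearized field equations}\label{sec:pert}

In the spirit of \cite{GD}, we only accept perturbations which can be made uniformly small compared with the
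background at the initial time.

\begin{defn}\label{def:mode}
An \emph{admissible growing mode} with rate $\sigma>0$ is a smooth solution $(h,\delta\phi)$ of the linearization
of \eqref{ES}, with time dependence $e^{\sigma t}$, such that
\begin{itemize}
\item at $t=0$, both $|\delta\phi|$ and the norm of $h$ with respect to the Riemannian metric $g+2N^2\dd t^2$ are
bounded, and decay exponentially as $x\to\infty$;
\item $(h,\delta\phi)$ is not of the form $(\cL_\Xi g,\cL_\Xi\phi)$ for any vector field $\Xi$.
\end{itemize}
\end{defn}

Our main result is the following.

\begin{thm}\label{th:main}
Let $U\geq0$ be smooth, and suppose that
\begin{equation}\label{growth}
U(\phi)+|U_\phi(\phi)|+|U_{\phi\phi}(\phi)|\leq Ce^{\nu|\phi|}\qquad\text{for some }0<\nu<2\sqrt3 .
\end{equation}
Then every static, spherically symmetric solution of \eqref{ES} which satisfies Assumptions~\ref{ass:inf}, other than
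Minkowski spacetime and the exterior of a Schwarzschild black hole, has an admissible growing mode.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:family}, Assumptions~\ref{ass:sing} hold and $U_{\phi\phi}(\phi_\infty)\geq0$.
Apply Theorem~\ref{th:high} below if $\gamma\neq\frac12$, and Theorem~\ref{th:radial} if $\gamma=\frac12$.
\end{proof}

For the rest of this section Assumptions~\ref{ass:inf} and \ref{ass:sing} are in force, and $U$ may have either sign.

\subsection{Perturbations without spherical symmetry}

\begin{thm}\label{th:high}
Let $\gamma\ne\frac12$. For every sufficiently large $\ell$ there is an admissible growing mode of even parity and
multipole number $\ell$, with rate
\begin{equation}\label{rate}
\sigma_\ell=\big(\kappa_*+o(1)\big)\,R_0^{-2}\big(\tfrac12\Delta_0\big)^{1-\gamma}\,\ell^{2(1-\gamma)}
\qquad\text{as }\ell\to\infty .
\end{equation}
The constant $\kappa_*>0$ depends only on $\gamma$.
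\end{thm}

\begin{thm}\label{th:FJNW}
The FJNW spacetime with $\gamma\in[-1,1)\setminus\{\frac12\}$ has an admissible growing mode of even parity for
every $\ell\geq2$.
\end{thm}

\begin{rmk}
The instability in Theorem~\ref{th:high} is of Hadamard type.
A fixed number of applications of $\partial_t$ and of the Casimir operator of the rotation group multiplies the
$\ell$-th mode by at most a power of $\ell$, whereas the evolution multiplies it by $e^{\sigma_\ell t}$.
So at no time $t>0$ is the supremum norm of a solution controlled by the initial supremum norms of finitely many
such derivatives.
\end{rmk}

We prove both theorems with the help of three lemmas.
Let $Y$ be a real spherical harmonic of degree $\ell\geq2$, and put
\[
n=\tfrac12\ell(\ell+1),\qquad \lambda=n-1,\qquad \Sigma=\sigma^2R^4 .
\]
In Regge--Wheeler gauge \cite{RW} the perturbation is $\delta\phi=e^{\sigma t}\varphi Y$ and
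\begin{equation}\label{RWh}
h=e^{\sigma t}Y\Big[H\,(N^2\dd t^2+N^2R^4\dd y^2)+2\sigma N^2R^4\beta\,\dd t\,\dd y+KR^2\dd\Omega^2\Big],
\end{equation}
where $H,K,\beta,\varphi$ are functions of $y$.
For $\ell\geq2$ this fixes the gauge completely, so a non-zero perturbation of this form is not pure gauge.
The trace-free angular Einstein equation is solved by the ansatz.
The linearized Einstein equations with indices $(tA)$, $(ty)$, $(yA)$, where $A$ is an angular index, and the scalar
field equation are (cf.\ \cite{GS})
\begin{align}
\beta'+2z\beta&=H+K,\label{e1}\\
K'+cK-bH+2s\varphi&=n\Delta\beta,\label{e2}\\
H'-K'+2aH-4s\varphi&=\Sigma\beta,\label{e3}\\
\varphi''+(2as-s')H&=(\Sigma+2n\Delta+4s^2+v_2)\varphi .\label{e4}
\end{align}
In \eqref{e4} we have used \eqref{e3} to remove $H'-K'$. The $(yy)$ equation is the constraint
\begin{equation}\label{e5}
\cC:=zK'-bH'-2s\varphi'+2s'\varphi+vH-\lambda\Delta(K-H)-\Sigma(K-2b\beta)=0 .
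\end{equation}
Equations \eqref{e1}--\eqref{e4} are a first-order linear system for $(\beta,K,H,\varphi,\varphi')$ with no singular
point in $(-\infty,y_+)$.
For $\sigma\geq0$ let $\cS_\sigma$ be the space of its solutions which satisfy \eqref{e5}.

Next define
\begin{equation}\label{Ddef}
D=n\Delta-bc,
\end{equation}
and, wherever $D\neq0$, put $\Gamma=D'/D-2a$ and
\begin{equation}\label{Xdef}
G=\frac{\Delta(K-b\beta)}{D},\qquad \xi=\frac{n\Delta\beta-cK}{2D},\qquad \chi=\varphi-s\xi,\qquad
X=\begin{bmatrix}\frac12\sqrt{n\lambda}\,G\\ \chi\end{bmatrix}.
\end{equation}
In vacuum, $RG$ is the Zerilli--Moncrief function \cite{Zerilli,Moncrief}.
Coupled master equations for static Einstein--scalar backgrounds were obtained in \cite{JRR}.
We need the following version, which is proved in Appendix~\ref{app:master}.

\begin{lemm}\label{lem:master}
For $\sigma>0$, every element of $\cS_\sigma$ solves all the linearized field equations.
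For $\sigma\geq0$, and on any interval where $D\ne0$, the map \eqref{Xdef} is a bijection from $\cS_\sigma$ onto the
solutions of
\begin{equation}\label{master}
X''=(V+\sigma^2R^4)X,
\end{equation}
where $V$ is the symmetric matrix with entries
\begin{equation}\label{V}
\begin{gathered}
V_{11}=\frac{2\lambda\Delta}{D}\,(D-b'+b\Gamma),\qquad
V_{12}=\frac{2\sqrt{n\lambda}\,\Delta}{D}\,(s\Gamma-s'),\\
V_{22}=2n\Delta+v_2+\frac{2s^2}{D}\Big((2n-1)\Delta+\frac{cD'}{D}\Big)-\frac{4css'}{D}.
\end{gathered}
\end{equation}
With $\theta:=(\lambda bG+2s\chi)/D$, the inverse map is given by
\begin{equation}\label{inverse}
\begin{gathered}
2\xi=G'/\Delta+\theta,\qquad \beta=2\xi+cG/\Delta,\qquad K=nG+2b\xi,\qquad \varphi=\chi+s\xi,\\
H=2\xi'+2(z+b)\xi-\lambda G-c\theta .
\end{gathered}
\end{equation}
\end{lemm}

From now on let $\gamma\ne\frac12$. Then $D\to-b_0c_0\neq0$ as $y\to-\infty$, and $V+\sigma^2R^4$ decays
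exponentially there.
Hence every solution of \eqref{master} is asymptotic to an affine function of $y$, and the bounded ones are
the linear combinations of the columns of the matrix $\Phi_\sigma$ determined, near $-\infty$, by
\begin{equation}\label{volterra}
\Phi_\sigma(y)=I+\int_{-\infty}^y(y-\bar y)\big[(V+\sigma^2R^4)\Phi_\sigma\big](\bar y)\,\dd\bar y .
\end{equation}
We call $\Phi_\sigma$ the \emph{regular solution}.
If $\gamma<\frac12$, then $D$ is negative near the singularity and positive near infinity, so \eqref{master} is
singular somewhere in between.
This does not prevent us from continuing $\Phi_\sigma$: its columns correspond to elements of $\cS_\sigma$, which exist
globally, and \eqref{Xdef} then defines $\Phi_\sigma$ on all of $\{D\ne0\}$.
On that set $\Phi_\sigma$ and $\Phi_\sigma'$ depend continuously on $\sigma\geq0$.

We say that a real matrix function $\Phi$ \emph{escapes at $y_1$ with sign $\pm$} if
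\[
\la\Phi(y_1)e,\Phi'(y_1)e\ra>0\quad\text{for all }e\in\Rset^2\setminus\{0\},
\qquad\text{and}\qquad \pm\det\Phi(y_1)>0 .
\]
This is an open condition on $(\Phi(y_1),\Phi'(y_1))$.

\begin{lemm}\label{lem:match}
Let $0<\sigma_1<\sigma_2$, and suppose that $D>0$ and $V\geq-\frac12\sigma_1^2R^4$ on $[y_1,y_+)$.
If $\Phi_{\sigma_1}$ and $\Phi_{\sigma_2}$ escape at $y_1$ with opposite signs, then there is an admissible growing
mode of even parity and multipole number $\ell$ with rate in $(\sigma_1,\sigma_2)$.
\end{lemm}

\begin{proof}
At infinity $D\sim\lambda R^2$, so by \eqref{global} the matrix $R^{-4}V$ is bounded on $[y_1,y_+)$.
For $\sigma\in[\sigma_1,\sigma_2]$ the quadratic form
\[
\int_{y_1}^{y_+}\Big(|X'|^2+\la X,(V+\sigma^2R^4)X\ra\Big)\dd y
\]
is therefore equivalent to $\int(|X_x|^2+|X|^2)R^2\dd x$.
For given $X(y_1)$ it has a unique minimizer, which solves \eqref{master}.
The minimum is $\la X(y_1),\Lambda_\sigma X(y_1)\ra$, where $\Lambda_\sigma\geq0$ is symmetric and continuous in
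$\sigma$, and an integration by parts gives $X'(y_1)=-\Lambda_\sigma X(y_1)$.
Testing the equation with $e^{\sigma_1\min(x,j)}X$, cut off near $y_1$, and letting $j\to\infty$ gives the usual
bound $\int e^{\sigma_1x}|X|^2R^2\dd x<\infty$.
In the variable $x$ the equation has bounded coefficients, so $X$, $X_x$ and $X_{xx}$ decay exponentially.

Consider $F(\sigma)=\det(\Phi_\sigma'+\Lambda_\sigma\Phi_\sigma)(y_1)$.
If $\Phi_\sigma$ escapes at $y_1$, then $\Phi_\sigma'\Phi_\sigma^{-1}+\Lambda_\sigma$ has positive definite symmetric
part there, hence positive determinant, and $F(\sigma)$ has the sign of $\det\Phi_\sigma(y_1)$.
So $F$ vanishes at some $\sigma\in(\sigma_1,\sigma_2)$.
For this $\sigma$ there is $e\neq0$ such that $X=\Phi_\sigma e$ is a minimizer on $[y_1,y_+)$.
The corresponding non-zero element of $\cS_\sigma$ gives a smooth perturbation \eqref{RWh}.
It decays exponentially at infinity, because the coefficients in \eqref{inverse} grow at most polynomially in $x$.

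Near the singularity we change the gauge. Let $\nabla$ be the connection of the unit sphere and
\[
\Xi=e^{\sigma t}\Big[-\frac{\sigma R^4G}{2\Delta}\,Y\partial_t+\xi Y\partial_y-\tfrac12G\,\nabla Y\Big].
\]
By \eqref{inverse}, $\delta\phi-\cL_\Xi\phi=e^{\sigma t}\chi Y$, and $\tilde h=e^{-\sigma t}(h-\cL_\Xi g)$ has the
components
\begin{align*}
\tilde h_{tt}&=N^2\Big[\frac{G''-\Sigma G}{\Delta}+\theta'+(2z-c)\theta-\lambda G\Big]Y,
&\tilde h_{tA}&=0,\\
\tilde h_{ty}&=\tfrac12\sigma N^2R^4\theta\,Y,
&\tilde h_{yA}&=-\tfrac12R^2\Delta\theta\,\nabla_AY,\\
\tilde h_{yy}&=-N^2R^4(\lambda G+c\theta)Y,
&\tilde h_{AB}&=R^2G\,(\nabla_A\nabla_BY+nY\Omega_{AB}).
\end{align*}
Near $y=-\infty$ the functions $X$, $X'$ and $1/D$ are bounded, hence so are $\theta$ and $\theta'$.
So is $(G''-\Sigma G)/\Delta$, since $V_{11}$ and $V_{12}$ contain the factor $\Delta$.
In an orthonormal frame, $\tilde h_{ty}$ and $\tilde h_{yA}$ have size $\sigma R^2|\theta|$ and
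$\sqrt\Delta\,|\theta|$. Thus $\tilde h$ is bounded.
Multiplying $\Xi$ by a smooth cutoff which equals $1$ near $-\infty$ and is supported to the left of all zeros of $D$,
we obtain an admissible growing mode.
\end{proof}

The next lemma determines the sign for large $\sigma$.

\begin{lemm}\label{lem:large}
Let $\rho>0$ be real analytic on an interval $(-\infty,y_*)$.
Let $W$ be a real symmetric $2\times2$ matrix function which is real analytic there except for finitely many poles.
Suppose that $\rho$ and $W$ decay exponentially at $-\infty$, and that for every $\sigma\geq0$ the regular solution
$\Phi_\sigma$ of $X''=(W+\sigma^2\rho^2)X$ continues meromorphically along the interval.
If $y_1$ is not a pole of $W$, then $\Phi_\sigma$ escapes at $y_1$ with sign $+$ for all sufficiently large $\sigma$.
\end{lemm}

\begin{proof}
Choose $y_a<y_1$, to the left of all poles, such that $\Phi_0$ is invertible on $(-\infty,y_a]$.
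The matrix $S_0=\Phi_0'\Phi_0^{-1}$ is symmetric, because the Wronskian of $\Phi_0$ with itself vanishes, and it
satisfies $S_0'+S_0^2=W$.
Let $S=\eta S_0$, where $\eta$ is smooth, equals $1$ near $-\infty$, and vanishes at $y_a$.
For $X=\Phi_\sigma e$ with $e\neq0$ we have Picone's identity
\[
\la X,X'-SX\ra'=|X'-SX|^2+\la X,(W+\sigma^2\rho^2-S'-S^2)X\ra .
\]
The matrix on the right equals $\sigma^2\rho^2I$ near $-\infty$, so for large $\sigma$ it is positive definite on all
of $(-\infty,y_a]$.
Integration from $-\infty$ gives $\la X,X'-SX\ra>0$.
Hence $X$ has no zero on $(-\infty,y_a]$, so that $\det\Phi_\sigma(y_a)>0$, and the symmetric matrix
$\Phi_\sigma'\Phi_\sigma^{-1}(y_a)$ is positive definite.

Now use the variable $x=\int_{y_a}^y\rho$, and let $x_1$ correspond to $y_1$.
The matrix $\Psi=\rho^{1/2}\Phi_\sigma$ solves $\Psi_{xx}=(\sigma^2+\widetilde W)\Psi$, where $\widetilde W$ is
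independent of $\sigma$ and meromorphic near $[0,x_1]$.
Join $0$ to $x_1$ along the real axis, passing each pole on a small semicircle.
On this path $\widetilde W$ is bounded and $\operatorname{Re}x$ increases.
Let $\Psi_1,\Psi_2$ be the solutions along the path whose data $(\Psi,\Psi_x/\sigma)$ at $0$ are $(I,0)$ and $(0,I)$.
They satisfy Volterra equations with free terms $\cosh(\sigma x)I$ and $\sinh(\sigma x)I$, and with kernel
$\sigma^{-1}\sinh(\sigma(x-\bar x))\widetilde W(\bar x)$.
Since $|e^{-2\sigma(x-\bar x)}|\leq1$ whenever $\bar x$ precedes $x$, iteration shows that at $x_1$ each of
\[
\Psi_1,\quad \Psi_2,\quad \Psi_{1,x}/\sigma,\quad \Psi_{2,x}/\sigma
\qquad\text{equals}\qquad \tfrac12e^{\sigma x_1}\big(I+O(\sigma^{-1})\big).
\]
We have $\Psi=(\Psi_1+\Psi_2T)\Psi(0)$, where $T=\sigma^{-1}\Psi_x\Psi^{-1}(0)$ is symmetric, and $T\geq-C/\sigma$ by
the first step.
So $(I+T)^{-1}$ and $T(I+T)^{-1}$ are bounded uniformly for large $\sigma$.
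It follows that both $\Psi(x_1)$ and $\Psi_x(x_1)/\sigma$ are of the form
\[
\tfrac12e^{\sigma x_1}\big(I+O(\sigma^{-1})\big)(I+T)\Psi(0).
\]
These matrices are real, because $\Psi$ has real Laurent coefficients at each pole.
Therefore $\det\Phi_\sigma(y_1)>0$ and $\Phi_\sigma'\Phi_\sigma^{-1}(y_1)=\sigma\rho(y_1)I+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:FJNW}]
We compute $\Phi_0$ on the background \eqref{FJNW}.
Let $P=P_\ell(z)$ be the Legendre polynomial, so that $(\Delta P_z)_z=2nP$ and $P(1)=1$, and let $B=zP_z-nP$.
Then $(P_z)'=-2B$ and $B'=-2zB-\lambda\Delta P_z$.
With these identities and $s^2+\gamma^2=1$, substitution into \eqref{e1}--\eqref{e5} shows that $\cS_0$ contains
\begin{align*}
\text{(i)}\quad& H=K=2sP,\qquad \varphi=\gamma P,\qquad \beta=\frac{2s}{n}P_z;\\
\text{(ii)}\quad& H=-\gamma B,\qquad K=P_z-\gamma B,\qquad \varphi=\frac s2B,\qquad
\beta=\frac{\gamma(n+1)}{n}P_z+\frac{1-2\gamma z}{\Delta}P .
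\end{align*}
Let $J(z)$ be the matrix whose two columns are the vectors $(G,\chi)^T$ of (i) and (ii).
Its entries are rational functions of $z$.

As $z\to1$ we have $D\to-b_0c_0\neq0$.
For (i) this gives $G\to0$ and $\xi\to s/b_0$, hence $\chi\to\gamma-s^2/b_0=-1$.
For (ii) we have $\Delta\beta\to c_0$, hence $G\to1$, and $\chi$ has a finite limit.
As $z\to\infty$ we have $zP_z/P\to\ell$, $D\sim\lambda z^2$ and $\xi=O(P/z)$.
With $j=n-\ell=\frac12\ell(\ell-1)>0$ the two limits are
\[
J(1)=\begin{bmatrix}0&1\\-1&*\end{bmatrix},\qquad
\lim_{z\to\infty}\frac{J}{P}=
\begin{bmatrix}2sj/(n\lambda)&\gamma j^2/(n\lambda)\\ \gamma&-sj/2\end{bmatrix}.
\]
Their determinants are $1$ and $-j^2/(n\lambda)$.

The matrix $\Phi_0$ is conjugate to $J(z)J(1)^{-1}$ by a constant diagonal matrix.
Thus for large $z$ we have $\det\Phi_0<0$ and, by rationality, $\Phi_0'\Phi_0^{-1}=\ell z\,(I+o(1))$.
Also $V=2n\Delta\,(I+o(1))$ by \eqref{V}.
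We may therefore fix $y_1$ such that $D>0$ and $V\geq0$ on $[y_1,0)$, and such that $\Phi_0$ escapes at $y_1$ with
sign $-$.
By continuity so does $\Phi_{\sigma_1}$ for small $\sigma_1>0$.

The coefficients of \eqref{e1}--\eqref{e4} are analytic, so $\Phi_\sigma$ is meromorphic by \eqref{Xdef}.
Moreover $D$ is a quadratic polynomial in $z$.
By Lemma~\ref{lem:large}, with $W=V$ and $\rho=R^2$, the matrix $\Phi_{\sigma_2}$ escapes at $y_1$ with sign $+$
for large $\sigma_2$.
Lemma~\ref{lem:match} now gives the mode.
\end{proof}

\begin{rmk}
For $\gamma=0$ there is a mode in closed form, of Robinson--Trautman type (compare \cite{NT}).
It has $\sigma=\sqrt{n\lambda}$, $\delta\phi=0$, and
\[
h=e^{\sigma(t-z)}Y\big[(z^2-1)\,\dd\Omega^2-(\sigma z+\lambda)(\dd t-\dd z)^2\big].
\]
For $\gamma=-1$, Theorem~\ref{th:FJNW} recovers the instability of \cite{GD}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{th:high}]
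\emph{Step 1: magnifying the singularity.}
Define $y_\ell\to-\infty$ by $n\Delta_0e^{2y_\ell}=1$, and set
\begin{equation}\label{scaling}
y=y_\ell+\tau,\qquad \zeta=e^{2\tau},\qquad \sigma=\kappa\,R_0^{-2}(n\Delta_0)^{b_0}.
\end{equation}
Fix $\kappa\geq0$ and let $\ell\to\infty$.
By Assumptions~\ref{ass:sing} and \eqref{DR}, the following limits hold locally uniformly in $\tau$.
The functions $a,b,c,s$ tend to their limits \eqref{kasner}, the functions $a',b',s',v,v_2$ tend to $0$, and
\[
n\Delta\to\zeta,\qquad \lambda\Delta\to\zeta,\qquad \Sigma\to\kappa^2\zeta^{2b_0},\qquad
D\to D_\infty:=\zeta-b_0c_0,\qquad D'\to2\zeta .
\]
Where $D_\infty\ne0$ we get $\Gamma\to2b_0(D_\infty+c_0)/D_\infty$, and so
\begin{equation}\label{Vinf}
V\to V_\infty:=2\zeta I+\frac{4\zeta(D_\infty+c_0)}{D_\infty^2}\,e_0e_0^T,\qquad
e_0=\begin{bmatrix}b_0\\ s_0\end{bmatrix},\quad |e_0|^2=2b_0 .
\end{equation}
Let $\Phi^\infty_\kappa$ be the regular solution of $X''=(V_\infty+\kappa^2\zeta^{2b_0})X$.
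We claim that it is meromorphic in $\tau$, and that
\begin{equation}\label{conv}
(\Phi_\sigma,\Phi_\sigma')(y_\ell+\tau)\to\big(\Phi^\infty_\kappa,(\Phi^\infty_\kappa)'\big)(\tau)
\qquad\text{whenever }D_\infty(\tau)\neq0 .
\end{equation}

Choose $\tau_a$ with $e^{2\tau_a}\leq\frac14|b_0c_0|$.
For large $\ell$ and all $\tau\leq\tau_a$ we have $|D|\geq\frac12|b_0c_0|$, and hence
$|V|+\Sigma\leq Ce^{\delta_1\tau}$, with $C,\delta_1>0$ independent of $\ell$.
By \eqref{volterra} and dominated convergence, $\Phi_\sigma(y_\ell+\cdot)\to\Phi^\infty_\kappa$ locally in $C^2$ on
$(-\infty,\tau_a]$.
In terms of $X$, all coefficients in \eqref{inverse} converge, because $G$ enters only through $nG$, $\lambda G$,
$G/\Delta$ and their derivatives.
So the data $(\beta,K,H,\varphi,\varphi')$ of each column converge at $\tau_a$.
The coefficients of the non-singular system \eqref{e1}--\eqref{e4} converge locally uniformly on the whole $\tau$-axis,
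to entire functions of $\tau$.
Thus its solutions converge there too, with entire limits.
By \eqref{Xdef}, $\Phi_\sigma$ and $\Phi_\sigma'$ converge on $\{D_\infty\neq0\}$ to a meromorphic function and its
derivative. This function continues $\Phi^\infty_\kappa$, which proves the claim.

\smallskip
\emph{Step 2: the limit equation.}
In an orthonormal basis whose first vector is parallel to $e_0$, the matrix $\Phi^\infty_\kappa$ is diagonal.
Its entries $p_\kappa,f_\kappa$ tend to $1$ at $-\infty$ and solve
\begin{gather}
p''=(W+\kappa^2\zeta^{2b_0})\,p,\qquad W:=2\zeta+\frac{8b_0\zeta(D_\infty+c_0)}{D_\infty^2},\label{model}\\
f''=(2\zeta+\kappa^2\zeta^{2b_0})f .\notag
\end{gather}
Clearly $f_\kappa>0$ and $f_\kappa'>0$.
So $\Phi^\infty_\kappa$ escapes with sign $\pm$ exactly where $\pm p_\kappa>0$ and $\pm p_\kappa'>0$.

For $\kappa=0$ we have the modified Bessel function $f_0=I_0(\sqrt{2\zeta})$, and
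\begin{equation}\label{p0}
p_0=-\frac{r}{D_\infty},\qquad r:=(\zeta+b_0c_0)f_0-2b_0f_0' .
\end{equation}
To verify this, note that $c_0=2b_0-1$. Then \eqref{model} with $\kappa=0$ is equivalent to
\[
D_\infty\,(r''-2\zeta r)=4\zeta\,(r'+c_0r),
\]
while $r''-2\zeta r=4\zeta(f_0'-c_0f_0)$ and $r'+c_0r=D_\infty(f_0'-c_0f_0)$.
The right-hand side of the formula for $p_0$ tends to $1$ as $\tau\to-\infty$, as it should.
As $\tau\to+\infty$ we have $f_0'/f_0\sim\sqrt{2\zeta}$, so $p_0\sim-f_0\to-\infty$.

Fix $\tau_*$ such that $D_\infty>0$ and $W\geq1$ on $[\tau_*,\infty)$, and such that $p_0$ and $p_0'$ are negative at
$\tau_*$.
For $\kappa>0$ let $d_\kappa$ minimize $\int_{\tau_*}^\infty\big(d'^2+(W+\kappa^2\zeta^{2b_0})d^2\big)\dd\tau$ subject
to $d(\tau_*)=1$.
It is a positive, convex, decreasing solution of \eqref{model}.
The minimum $\Lambda(\kappa)=-d_\kappa'(\tau_*)>0$ is real analytic in $\kappa>0$, because the form is coercive on a
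fixed Hilbert space and is a polynomial in $\kappa$.
The values $p_\kappa(\tau_*)$ and $p_\kappa'(\tau_*)$ are entire in $\kappa$, as one sees from the Volterra series
followed by continuation along a fixed complex path.
Hence
\[
F_\infty(\kappa):=p_\kappa'(\tau_*)+\Lambda(\kappa)\,p_\kappa(\tau_*)
\]
is real analytic on $(0,\infty)$.
It is negative for small $\kappa$, by the choice of $\tau_*$.
It is positive for large $\kappa$, by Lemma~\ref{lem:large} applied to $V_\infty$ and $\rho=\zeta^{b_0}$.
So it has a zero $\kappa_*$ of odd order, which we choose depending only on $\gamma$.

On $[\tau_*,\infty)$ we have $p_\kappa=p_\kappa(\tau_*)d_\kappa+F_\infty(\kappa)\hat d_\kappa$, where $\hat d_\kappa$ is
the solution of \eqref{model} with data $(0,1)$ at $\tau_*$.
Here $d_\kappa,d_\kappa'$ are bounded, while $\hat d_\kappa,\hat d_\kappa'\to+\infty$.
Consequently, for each small $\varepsilon>0$, the matrices $\Phi^\infty_{\kappa_*-\varepsilon}$ and
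$\Phi^\infty_{\kappa_*+\varepsilon}$ escape with opposite signs at every sufficiently large $\tau_1$.

\smallskip
\emph{Step 3: the exterior.}
Let $y_1=y_\ell+\tau_1$.
The function $\Delta$ satisfies \eqref{DR} and has a positive lower bound on every interval $[y,y_+)$.
So for large $\ell$ we have $n\Delta\geq\frac12e^{2\tau_1}$ on $[y_1,y_+)$, and there
\[
\frac{1+\Delta}{n\Delta}\leq2e^{-2\tau_1}+\frac1n .
\]
If first $\tau_1$ and then $\ell$ are taken large, \eqref{global} gives $D\geq\frac12n\Delta$ on this interval.
From $D'=2nz\Delta-b'c-b\Delta$ we then get $|D'/D|\leq C\sqrt{1+\Delta}$.
Inserting these bounds and \eqref{global} into \eqref{V} yields
\[
|V-2n\Delta I|\leq C(1+\Delta+R^4),
\]
with $C$ independent of $\tau_1$ and $\ell$. Hence $V\geq-CR^4$ on $[y_1,y_+)$ for large $\tau_1$ and $\ell$.

Fix $\varepsilon$, and then a $\tau_1$ which is large enough for this estimate and for Step~2.
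Let $\sigma_1,\sigma_2$ correspond to $\kappa_*-\varepsilon$, $\kappa_*+\varepsilon$ under \eqref{scaling}.
Since $\sigma_1\to\infty$, and because of \eqref{conv}, the hypotheses of Lemma~\ref{lem:match} hold for all large
$\ell$.
We obtain an admissible growing mode with $|\kappa-\kappa_*|<\varepsilon$.
Letting $\varepsilon\to0$ sufficiently slowly as $\ell\to\infty$ gives \eqref{rate}.
\end{proof}

If $\gamma>\frac12$, then $c<0$ near the singularity, so by \eqref{global} we have $D>0$ everywhere for large $\ell$.
In this case
\[
A_\ell=R^{-4}\Big(-\frac{\dd^2}{\dd y^2}+V\Big),
\]
defined on smooth functions of compact support, is symmetric in $L^2(R^4\dd y)^2$.
All solutions of \eqref{master} are square integrable near the singularity, so $A_\ell$ has many self-adjoint
extensions, each of which defines a dynamics in the sense of \cite{Wald}.
None of them removes the instability.

\begin{cor}\label{cor:ext}
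Let $\gamma>\frac12$ and let $\ell$ be large. Then the spectrum of every self-adjoint extension of $A_\ell$
meets $(-\infty,-\sigma_\ell^2]$.
\end{cor}

\begin{proof}
Let $X$ belong to the mode of Theorem~\ref{th:high}.
Let $\eta_j$ increase from $0$ to $1$ linearly in $y$ on $-2j\leq y\leq-j$, decrease from $1$ to $0$ linearly in $x$
on $j\leq x\leq2j$, and be locally constant elsewhere.
The quadratic form of $A_\ell$ takes on $\eta_jX$ the value
$-\sigma_\ell^2\|\eta_jX\|^2+\int\eta_j'^2|X|^2\dd y$.
The last integral tends to zero, because $X$ is bounded at $-\infty$ and decays exponentially at infinity.
After smoothing $\eta_j$, we see that the infimum of the numerical range of $A_\ell$, and so of any extension, is at most
$-\sigma_\ell^2$.
\end{proof}

\begin{rmk}
The value $\gamma=\frac12$ is really exceptional for \eqref{master}.
On the FJNW spacetime with $\gamma=\frac12$ one has $D>\Delta$, $\Gamma>0$, $c>0$, and
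$V_{22}=2n\Delta+2s^2\Delta(n\Gamma+c)/(bD)$.
Hence $V_{11}>0$ and $V_{11}V_{22}>V_{12}^2$, so $|X|^2$ is convex for every solution.
No non-zero solution can then be bounded at the singularity and decay at infinity.
\end{rmk}

\subsection{Perturbations with spherical symmetry}

By \eqref{bpos}, the function $q:=s/b=R\,\dd\phi/\dd R$ is smooth.
It satisfies $q^2\to q_0^2=(1+\gamma)/(1-\gamma)$ at the singularity, and $q=O(R^{-1/2-\epsilon})$ at infinity.
It is the variation of $\phi$ under a dilation, and we use it as a trial function, in the spirit of Derrick's
argument \cite{Derrick}.

\begin{thm}\label{th:radial}
Suppose that $U_{\phi\phi}(\phi_\infty)\geq0$ and
\begin{equation}\label{crit}
\int_{-\infty}^{y_+}\Delta q^2\,\dd y>(1-2\gamma)\,q_0^2 .
\end{equation}
Then there is a spherically symmetric admissible growing mode.
Condition \eqref{crit} holds whenever $\gamma\geq\frac12$.
\end{thm}

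\begin{proof}
If $\gamma\geq\frac12$, then $q_0\neq0$, so the left-hand side of \eqref{crit} is positive and the right-hand side is
not. This proves the last assertion.

We look for a mode $\delta\phi=e^{\sigma t}\chi$, $h=e^{\sigma t}(H_0N^2\dd t^2+H_2N^2R^4\dd y^2)$.
The $(ty)$ and $(yy)$ equations are
\begin{equation}\label{radH}
H_2=2q\chi,\qquad H_0'=2(q'\chi-q\chi').
\end{equation}
The scalar field equation, $\chi''=(\Sigma+v_2)\chi+\frac12s(H_0+H_2)'+s'H_2$, then becomes the known radial
equation (see e.g.\ \cite{TZT2})
\begin{equation}\label{rad}
\chi''=(V_0+\sigma^2R^4)\chi,\qquad V_0=v_2+2(sq)'=v_2+4qs'-2q^2b' .
\end{equation}
The $(tt)$ and angular equations follow from the Bianchi identity, since $\sigma\ne0$ and $b\neq0$.

Differentiating \eqref{bg} gives
\[
s''=2(z+b)s'+v_2s,\qquad b''=2(z+b)b'-2b\Delta-2ss' .
\]
Insert these into $s''=b''q+2b'q'+bq''$ and use $b'/b=b+2a-sq$. The result is
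\begin{equation}\label{qid}
q''-V_0q=2(cq)' .
\end{equation}
Let $\cQ[\chi]=\int(\chi'^2+V_0\chi^2)\dd y$, and let $\eta_j$ be as in the proof of Corollary~\ref{cor:ext}.
Since $2q(cq)'=\Delta q^2+(cq^2)'$, identity \eqref{qid} gives
\[
\cQ[\eta_jq]=\int q^2\Big(\eta_j'^2+c\,(\eta_j^2)'-\Delta\eta_j^2\Big)\dd y
\;\longrightarrow\; c_0q_0^2-\int\Delta q^2\,\dd y<0 .
\]
Here the region $j\leq x\leq2j$ contributes only $O(j^{-2\epsilon})$.

Let $\cH$ be the Hilbert space of all $\chi$ with $\|\chi\|_\cH^2=\int(\chi'^2+R^4\chi^2)\dd y<\infty$.
Near $-\infty$ its elements satisfy $\chi^2\leq C(1+|y|)\|\chi\|_\cH^2$.
The function $V_0-U_{\phi\phi}(\phi_\infty)R^4$ decays exponentially at $-\infty$ and is $o(R^4)$ at infinity, so it
defines a compact form on $\cH$.
Thus $\cQ$, with domain $\cH$, is the form of a semibounded self-adjoint operator in $L^2(R^4\dd y)$ whose essential
spectrum lies in $[0,\infty)$.
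As $\cQ$ takes a negative value, this operator has an eigenvalue $-\sigma^2<0$.

The eigenfunction $\chi$ solves \eqref{rad}.
At $-\infty$ it is asymptotically affine and $\chi'\in L^2$, so $\chi$ is bounded there and $\chi'$ decays
exponentially, as does $q'$.
At infinity $\chi$ and $\chi_x$ decay exponentially, as in the proof of Lemma~\ref{lem:match}.
Define $H_2$ and $H_0$ by \eqref{radH}, with $H_0\to0$ at infinity. Both are bounded and decay exponentially.
The mode is not pure gauge, because $\delta\phi-q\,\delta R/R=e^{\sigma t}\chi$ is gauge invariant.
\end{proof}

\begin{rmk}
On the FJNW spacetime the integral in \eqref{crit} equals $1+\gamma$, so the criterion becomes $\gamma>0$.
For positive mass this recovers the radial instability found in \cite{BK,CDL}.
\end{rmk}

\section{Summary and outlook}\label{sec:sum}

For non-negative potentials satisfying \eqref{growth}, every static, spherically symmetric, asymptotically flat naked
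singularity of the Einstein--scalar field equations has an exponentially growing mode which is initially uniformly
small compared with the background.
This includes the solutions found to be radially stable in \cite{CDL,TZT1,TZT2}.
Unless $\gamma=\frac12$, the growth rates are unbounded.
Their leading order depends only on the geometry at the singularity, so no change of the potential which preserves
Assumptions~\ref{ass:inf} and \ref{ass:sing}, with $\gamma\neq\frac12$, can remove the instability.

Our results are linear. For $\gamma<\frac12$ we have not studied boundary conditions which exclude the bounded
modes in favor of unbounded perturbations.
We have not counted the growing modes, and we do not know whether the zero $\kappa_*$ of $F_\infty$ is unique.
Since \eqref{model} depends only on $\gamma$, it would be interesting to know whether it also governs timelike Kasner
singularities in the presence of other matter, such as an electromagnetic field.

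\appendix

\section{The master equations}\label{app:master}

In this appendix we prove Lemma~\ref{lem:master}.
Write $L=\dd^2/\dd y^2-\Sigma$, and
\[
u=K-b\beta,\qquad \psi=\varphi-\tfrac12s\beta,\qquad k=sc/\Delta .
\]
Then $u=DG/\Delta$, $2\xi=\beta-cG/\Delta$, and $\chi=\psi+\frac12kG$.
We use the following consequences of \eqref{bg}:
\begin{equation}\label{ids}
\begin{gathered}
b'+s^2=b(z+a),\qquad s''=2(z+b)s'+v_2s,\\
E:=D+s^2=\lambda\Delta+3ab+v,\qquad D'=\lambda b\Delta+(z+a)D+cs^2 .
\end{gathered}
\end{equation}

\subsection{The constraint and the remaining field equations}

Eliminating $K'$ and $H'$ from \eqref{e5} by means of \eqref{e2} and \eqref{e3} gives
\begin{equation}\label{C}
\cC=EH-(ac+\lambda\Delta)K+na\Delta\beta-2(z+b)s\varphi-2s\varphi'+2s'\varphi-\Sigma u .
\end{equation}
Differentiation, with \eqref{e1}--\eqref{e4}, \eqref{ids} and $\Sigma'=4b\Sigma$, yields $\cC'=(z+b)\cC$.
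So the constraint is a single linear condition on a five-dimensional solution space, and $\dim\cS_\sigma\geq4$.

Let $\sigma>0$, and let $\cE$ be the linearization of the Einstein tensor minus its source, evaluated on an element
of $\cS_\sigma$.
Its only components not yet known to vanish are $\cE^t_t$ and the angular trace.
The linearized scalar field equation holds, so $\cE$ is divergence free.
The $t$ component of the divergence is $\sigma\cE^t_t$, and its angular part is half the angular gradient of the
angular trace.
Since $\sigma\neq0$ and $\ell\neq0$, we get $\cE=0$.

\subsection{The inverse map}

From \eqref{e1} and \eqref{e2},
\begin{equation}\label{u}
u'=D\beta-(b+c)u-2s\psi,\qquad H=\beta'+(z+a)\beta-u .
\end{equation}
Insert $u=DG/\Delta$ and $\psi=\chi-\frac12kG$ into the first equation, and use the formula for $D'$. This gives
\begin{equation}\label{beta}
\Delta\beta=G'+cG+\Delta\theta ,
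\end{equation}
from which the first line of \eqref{inverse} follows.
The second line follows from the second equation in \eqref{u} and $(G/\Delta)'=2\xi-\theta-2zG/\Delta$.
In particular the map \eqref{Xdef} is injective on $\cS_\sigma$.

\subsection{The first master equation}

By \eqref{inverse} and \eqref{C}, the constraint reads
\begin{align*}
\frac{\Sigma DG}{\Delta}={}&2D(\xi'+2z\xi)-2\lambda b\Delta\xi-E(\lambda G+c\theta)-n\lambda\Delta G\\
&-2s\chi'-2(z+b)s\chi+2s'\chi .
\end{align*}
Here $2(\xi'+2z\xi)=G''/\Delta+\theta'+2z\theta$ and $2\Delta\xi=G'+\Delta\theta$.
Replace $2s\chi$ by $D\theta-\lambda bG$, and $2s\chi'$ by $(D\theta-\lambda bG)'-2s'\chi$.
The terms with $G'$ and $\theta'$ cancel, and \eqref{ids} reduces what remains to
\begin{equation}\label{LG}
LG=\frac{2\Delta}{D}\Big[\lambda(D-b')G+D\Gamma\theta-2s'\chi\Big].
\end{equation}
This is the first row of \eqref{master}.

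\subsection{The second master equation}

Differentiating \eqref{e1} and using \eqref{e3}, we find
\[
L\beta=2u'-2(a\beta)'-2aH+4s\varphi .
\]
Now $L\psi=L\varphi-\frac12sL\beta-s'\beta'-\frac12s''\beta$. With \eqref{e4}, \eqref{u} and \eqref{ids} this becomes
\[
L\psi=(2n\Delta+4s^2+v_2)\psi-\Delta k'\beta+(2bs-s')u,
\]
where
\[
\Delta k'=cs'+s(\Delta-2zc),\qquad (\Delta k')'=v_2sc+2(bc+\Delta)s'-2z'sc .
\]
In $L\chi=L\psi+\frac12kLG+k'G'+\frac12k''G$ the term with $G'$ cancels, by \eqref{beta}.
Using $z'=2b'-\Delta$ and the first identity in \eqref{ids}, we arrive at
\[
L\chi=(2n\Delta+4s^2+v_2)\chi+\lambda(sz-s')G-\Delta k'\theta+\tfrac12kLG .
\]
After inserting \eqref{LG} and the definition of $\theta$, the coefficient of $\chi$ is $V_{22}$ and the coefficient
of $G$ is $n\lambda\Delta(s\Gamma-s')/D$. This is the second row of \eqref{master}.

Thus \eqref{Xdef} maps $\cS_\sigma$ injectively into the four-dimensional solution space of \eqref{master}.
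Since $\dim\cS_\sigma\geq4$, it is a bijection. \qed

\section{The spacetimes with a non-negative potential}\label{app:family}

Kasner asymptotics at the center were obtained in \cite{ZS,SSZ} under the additional condition $\phi U_\phi\geq0$.
We give a short proof which does not need this condition.
Its second half is a version of Sudarsky's no-hair argument \cite{Sudarsky}.

\begin{prop}\label{prop:family}
Let $U\geq0$ satisfy \eqref{growth}, and let a solution of \eqref{bg} satisfy Assumptions~\ref{ass:inf}.
Then $U_{\phi\phi}(\phi_\infty)\geq0$.
Moreover, either Assumptions~\ref{ass:sing} hold, or $\phi$ is constant and the spacetime is Minkowski spacetime or
the exterior of a Schwarzschild black hole.
\end{prop}

\begin{proof}
By \eqref{bg},
\begin{equation}\label{con}
s^2-v=b^2+2ab-\Delta .
\end{equation}
Hence $v=O(R^2)$ at infinity, so $U(\phi_\infty)=0$.
This is a minimum of $U$, which proves the first assertion.

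Put $\mu=b^2/\Delta=1-2m/R$, which is positive by \eqref{bpos}.
From \eqref{bg} we get $2m'=Rb(s^2+v)/\Delta\geq0$.
We distinguish two cases. In each of them the estimates refer to $y\in(y_-,y_1]$.

\smallskip
\emph{Case 1: $m(y_1)<0$ for some $y_1$.}
Then $R\mu\geq-2m(y_1)$, so $1/\mu\leq CR$.
Let a dot denote $\dd/\dd\log R$, and put
\[
q=\frac sb,\qquad \omega=\frac{b'}{b^2}=\frac{1-2R^2U}{\mu},\qquad Z=\frac{R^2e^{\nu|\phi|}}{\mu}.
\]
Equations \eqref{bg} give $\dot\phi=q$ and
\[
\frac{\dot\mu}{\mu}=\omega-1-q^2,\qquad \frac{\dot b}{b}=\omega,\qquad
\dot q=\frac{R^2U_\phi}{\mu}-\omega q,\qquad 2a=b\,(q^2-1+\omega).
\]
Since $\omega\leq1/\mu$, we have almost everywhere
\[
\dot Z/Z\geq3+q^2-\nu|q|-CR\geq3-\tfrac14\nu^2-CR .
\]
As $\nu^2<12$, it follows that $Z\leq CR^{\delta_2}$ for some $\delta_2\in(0,1]$.
By \eqref{growth}, $|\omega|\leq CR^{\delta_2}$ and $|\dot q|\leq CR^{\delta_2}(1+|q|)$.
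So $\log b$, $q$ and $a$ are bounded.
The solution therefore cannot break down at finite $y_-$, and $R$ tends to zero exponentially as $y\to-\infty$.
The same bounds now show that $b\to b_0>0$ and $q\to q_0$, and that $a+b\to\frac12b_0(1+q_0^2)>0$.
Finally $|v|+|s'|+|v_2|\leq Cb^2Z$ decays exponentially. Thus Assumptions~\ref{ass:sing} hold.

\smallskip
\emph{Case 2: $m\geq0$ everywhere}, that is, $b^2\leq\Delta$.
The function $\Theta=(s^2-v)/(bR^3)$ tends to $0$ at infinity, by \eqref{con}, and by \eqref{bg} it satisfies
\[
\Theta'=-\frac{s^2(\Delta+3b^2)}{b^2R^3}\leq0 .
\]
If $\phi$ is constant, then $\Theta\equiv0$, so $v\equiv0$.
We then have a vacuum solution, which is Schwarzschild with mass $m\geq0$.

Suppose instead that $s(y_1)\neq0$ for some $y_1$. Then $\Theta\geq\Theta(y_1)>0$.
By \eqref{con}, $a>0$, and since $a'\leq0$ we have $a\geq a_1:=a(y_1)>0$.
Hence $N$, $\sqrt\Delta$ and $b$ are all bounded by $Ce^{a_1y}$.
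In particular $R$ has a positive lower bound.
Since $c'=\Delta$ is integrable, $a=b-c$ is bounded, and so $v=-a'\geq0$ is integrable.
By \eqref{con}, $s^2$ is integrable too.
This gives $|\phi|\leq C(1+|y|^{1/2})$ and
\[
|s'|\leq CN^2e^{C|y|^{1/2}} .
\]
Thus $s$ is bounded and $y_-=-\infty$.
Moreover $s$ has a limit at $-\infty$, which is $0$ because $s^2$ is integrable.
As $N$ is increasing,
\[
|s(y)|\leq CN(y)\int_{-\infty}^ye^{a_1\bar y+C|\bar y|^{1/2}}\dd\bar y=o(N(y)).
\]
By \eqref{bpos} we conclude that $\Theta\leq s^2/(N^2R^4)\to0$, which contradicts $\Theta\geq\Theta(y_1)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} K.~A. Bronnikov and A.~V. Khodunov, \emph{Scalar field and gravitational instability},
Gen. Relativ. Gravit. \textbf{11} (1979), 13.

\bibitem{CC} V. Cardoso and M. Cavagli\`a, \emph{Stability of naked singularities and algebraically special modes},
Phys. Rev. D \textbf{74} (2006), 024027.

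\bibitem{CB} A. Chowdhury and N. Banerjee, \emph{Echoes from a singularity},
Phys. Rev. D \textbf{102} (2020), 124051.

\bibitem{CDL} M.~A. Clayton, L. Demopoulos, and J. L\'egar\'e, \emph{The dynamical stability of the static real scalar
field solutions to the Einstein--Klein--Gordon equations revisited}, Phys. Lett. A \textbf{248} (1998), 131.

\bibitem{Derrick} G.~H. Derrick, \emph{Comments on nonlinear wave equations as models for elementary particles},
J. Math. Phys. \textbf{5} (1964), 1252.

\bibitem{Dotti} G. Dotti, \emph{Linear stability of black holes and naked singularities},
Universe \textbf{8} (2022), 38.

\bibitem{DG} G. Dotti and R.~J. Gleiser, \emph{The initial value problem for linearized gravitational perturbations of
the Schwarzschild naked singularity}, Class. Quantum Grav. \textbf{26} (2009), 215002.

\bibitem{Fisher} I.~Z. Fisher, \emph{Scalar mesostatic field with regard for gravitational effects},
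Zh. Eksp. Teor. Fiz. \textbf{18} (1948), 636; arXiv:gr-qc/9911008.

\bibitem{GS} U.~H. Gerlach and U.~K. Sengupta, \emph{Gauge-invariant perturbations on most general spherically
symmetric space-times}, Phys. Rev. D \textbf{19} (1979), 2268.

\bibitem{GHI} G.~W. Gibbons, S.~A. Hartnoll, and A. Ishibashi, \emph{On the stability of naked singularities},
Prog. Theor. Phys. \textbf{113} (2005), 963.

\bibitem{GD} R.~J. Gleiser and G. Dotti, \emph{Instability of the negative mass Schwarzschild naked singularity},
Class. Quantum Grav. \textbf{23} (2006), 5063.

\bibitem{JNW} A.~I. Janis, E.~T. Newman, and J. Winicour, \emph{Reality of the Schwarzschild singularity},
Phys. Rev. Lett. \textbf{20} (1968), 878.

\bibitem{JRR} A. Jansen, A. Rostworowski, and M. Rutkowski, \emph{Master equations and stability of
Einstein--Maxwell--scalar black holes}, J. High Energy Phys. \textbf{12} (2019), 036.

\bibitem{JS} P. Jetzer and D. Scialom, \emph{Dynamical instability of the static real scalar field solutions to the
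Einstein--Klein--Gordon equations}, Phys. Lett. A \textbf{169} (1992), 12.

\bibitem{Moncrief} V. Moncrief, \emph{Gravitational perturbations of spherically symmetric systems. I},
Ann. Phys. \textbf{88} (1974), 323.

\bibitem{NT} M. Nozawa and T. Torii, \emph{Robinson--Trautman solutions with scalar hair and Ricci flow},
arXiv:2310.05460.

\bibitem{PW} R.~L. Pego and M.~I. Weinstein, \emph{Eigenvalues, and instabilities of solitary waves},
Philos. Trans. Roy. Soc. London A \textbf{340} (1992), 47.

\bibitem{RW} T. Regge and J.~A. Wheeler, \emph{Stability of a Schwarzschild singularity},
Phys. Rev. \textbf{108} (1957), 1063.

\bibitem{SS} A. Sadhu and V. Suneeta, \emph{A naked singularity stable under scalar field perturbations},
arXiv:1208.5838.

\bibitem{SSZ} O.~S. Stashko, O.~V. Savchuk, and V.~I. Zhdanov, \emph{Quasinormal modes of naked singularities in
presence of nonlinear scalar fields}, Phys. Rev. D \textbf{109} (2024), 024012.

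\bibitem{Sudarsky} D. Sudarsky, \emph{A simple proof of a no-hair theorem in Einstein--Higgs theory},
Class. Quantum Grav. \textbf{12} (1995), 579.

\bibitem{TZT1} A.~V. Tugay, V.~I. Zhdanov, and Yu.~V. Taistra, \emph{Penrose hypothesis and instability of naked
singularities in static spherically symmetric systems with scalar fields}, J. Phys. Stud. \textbf{30} (2026), 1902.

\bibitem{TZT2} A.~V. Tugay, V.~I. Zhdanov, and Yu.~V. Taistra, \emph{On the stability of spherically symmetric
relativistic configurations with scalar field}, arXiv:2610.04360.

\bibitem{Wald} R.~M. Wald, \emph{Dynamics in nonglobally hyperbolic, static space-times},
J. Math. Phys. \textbf{21} (1980), 2802.

\bibitem{Wyman} M. Wyman, \emph{Static spherically symmetric scalar fields in general relativity},
Phys. Rev. D \textbf{24} (1981), 839.

\bibitem{Zerilli} F.~J. Zerilli, \emph{Effective potential for even-parity Regge--Wheeler gravitational perturbation
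equations}, Phys. Rev. Lett. \textbf{24} (1970), 737.

\bibitem{ZS} V.~I. Zhdanov and O.~S. Stashko, \emph{Static spherically symmetric configurations with $N$ nonlinear
scalar fields: global and asymptotic properties}, Phys. Rev. D \textbf{101} (2020), 064064.

\end{thebibliography}

\end{document}
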